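\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\lr}{\le_{\mathrm r}}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}

\title{Monotone Optimal Policies for Multi-State POMDPs:\\ An exact condition in Lovejoy's framework}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the optimal policy of a partially observed Markov decision process (POMDP) is increasing in the belief, in the likelihood ratio order, under explicit conditions that allow any finite number of states and actions and any discount factor. The setting is the totally positive, copositive class in which Krishnamurthy and Pareek (2015) obtained myopic bounds, with observation probabilities that do not depend on the action. The one new condition is a hazard rate version of supermodularity of the transition matrices. Within this class it is necessary and sufficient for monotonicity to hold for all totally positive sensors and all decreasing submodular stage costs. The conditions hold on a nonempty open set of transition matrices, and for two actions they imply Whittle indexability. An example shows that the supermodularity condition of the fully observed theory is not enough.
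\end{abstract}

\section{Introduction}

POMDPs describe the control of a system that is seen only through noise. Solving them exactly is PSPACE-hard \citep{PT87}, so one would like to know the shape of the optimal policy without computing it. For a fully observed process there is a standard answer. If costs are decreasing and submodular, and transitions are stochastically monotone with supermodular tail sums, then the optimal action increases with the state \citep[Sec.~4.7]{Put94}.

\citet{Alb79} proved a result of this kind for POMDPs with two hidden states, and described the difficulties that arise with three or more. \citet{Lov87} showed that the monotone likelihood ratio (MLR) order makes the \emph{value function} monotone for any number of states. He obtained a monotone \emph{policy} for a replacement problem, but for the general model only a myopic bound; see also \citet{Rie91}. \citet{KP15} showed that the conditions for this bound are essentially vacuous, replaced them by a copositivity condition, and obtained bounds on both sides. \citet{Kri18} refined their conditions. Such bounds do not determine the shape of the optimal policy.

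With more than two states, the monotonicity results that we know of rely on additional special structure. They treat stopping, replacement and related two-action models \citep{Lov87,Kri16,KAB18,MT20}, or the extremes of perfect observation and no observation \citep{Whi80}. Others require the immediate cost differences to outweigh the variation of the continuation value \citep{KMK26}; see also the results along line segments in \citet{KD07}. The obstacle in general is that two actions lead to two different beliefs, so one has to compare gradients of the unknown value function at different points. Monotonicity and concavity do not permit this comparison once the belief space has dimension two.

This paper removes the obstacle for POMDPs in which the actions control the dynamics but not the sensor. Theorem~\ref{th:main} shows that the optimal policy is MLR increasing under total positivity, the copositivity condition of \citet{KP15}, decreasing submodular costs, and one further condition that we call \emph{hazard rate supermodularity}. No stopping action, small discount factor or cost margin is needed. Theorem~\ref{th:iff} shows that, given the other assumptions, the new condition is exactly what is required for the conclusion to hold for all sensors and costs. Theorem~\ref{th:cont} shows that copositivity is also necessary when the control varies continuously. Three examples, all verified exactly, illustrate the conditions. One of them is a model from \citet{KP15}, whose optimal policy turns out to be monotone for all of its parameter values.

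\section{The Partially Observed Markov Decision Process}

The hidden state takes values in $\{1,\dots,X\}$ and the action in $\{1,\dots,A\}$, where $X,A\ge2$. Action $a$ has cost vector $c_a=[c(1,a),\dots,c(X,a)]'$ and transition matrix $P_a=[p^a_{ij}]$. After a transition to state $x$, the sensor reports $y$ with probability $b_{xy}$. The observation set is either finite or a subset of $\R$; in the second case $b_{xy}$ is a density. The kernel $B=[b_{xy}]$ is the same for all actions.

Let $\Pi$ be the set of probability vectors (beliefs) and let $e_i$ be the $i$th unit vector. With $B_y=\mathrm{diag}(b_{1y},\dots,b_{Xy})$, action $a$ and observation $y$ turn the belief $\pi$ into
\[
T(\pi,y,a)=\frac{B_yP_a'\pi}{\one'B_yP_a'\pi}.
\]
The objective is to minimize $\mathbb E\sum_{k\ge0}\rho^kc_{a_k}'\pi_k$, where $\rho\in(0,1)$. We extend functions on $\Pi$ to nonnegative vectors by positive homogeneity of degree one. Bellman's equation is then
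\begin{equation}\label{eq:bellman}
V(\pi)=\min_aQ(\pi,a),\qquad Q(\pi,a)=c_a'\pi+\rho\,W(P_a'\pi),\qquad W(\xi)=\sum_yV(B_y\xi),
\end{equation}
with an integral in place of the sum for continuous observations. The optimal policy $\mu^*(\pi)$ is taken to be the smallest minimizer of $Q(\pi,\cdot)$.

We also consider finite horizons, where the costs may depend on the stage. With $n$ stages to go, $V_n$ and $Q_n$ satisfy \eqref{eq:bellman} with costs $c_{n,a}$ and with $W$ formed from $V_{n-1}$, starting from $V_0=0$.

\section{Monotonicity of the Optimal Policy}

\subsection{Assumptions}

``Increasing'' and ``decreasing'' are meant in the weak sense. For beliefs $p,q$, the MLR order $p\lr q$ means $p_iq_j\ge p_jq_i$ for all $i<j$. A nonnegative kernel is TP2 if all its $2\times2$ minors are nonnegative. For $v\in\R^X$ write $\bar v_j=v_j+\dots+v_X$. For a belief $\xi$ define the convex cone
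\begin{equation}\label{eq:H}
H(\xi)=\bigl\{z\in\R^X:\ \bar z_1=0,\quad \bar z_j\ge0,\quad \bar z_{j+1}\bar\xi_j\ge\bar z_j\bar\xi_{j+1}\ \text{ for all } j\bigr\}.
\end{equation}
If $\xi>0$, a zero-sum vector $z$ is in $H(\xi)$ exactly when $\bar z_j/\bar\xi_j$ is increasing in $j$. These are the directions in which $\xi$ increases in the hazard rate order \citep{SS07}.

\begin{description}
\item[(A1)] For some $f\in\R^X$, each vector $C_a=c_a+(I-\rho P_a)f$ is decreasing in the state.
\item[(A2)] For the same $f$, each vector $C_{a+1}-C_a$ is decreasing in the state.
\item[(A3)] $B$ and all the $P_a$ are TP2.
\item[(A4)] $P_a'\pi\lr P_{a+1}'\pi$ for all $\pi\in\Pi$ and $a<A$.
\item[(A5)] For all $a<A$, all $i<X$ and all beliefs $q$ supported on $\{i+1,\dots,X\}$,
\[
(P_{a+1}-P_a)'(q-e_i)\in H(P_a'q).
\]
\end{description}

\subsubsection*{Discussion}

The transformation in (A1) is that of \citet{KP15}. It adds $f'\pi$ to $Q(\pi,a)$ and so does not affect the optimal policy. With $f=0$, (A1) and (A2) say that the costs are decreasing and submodular. (A3) is Lovejoy's assumption. (A4) is the copositivity condition of \citet{KP15} for an action-independent sensor.

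(A5) is hazard rate supermodularity. Let $F^a_{ij}=\sum_{l\ge j}p^a_{il}$ and $G^a_{ij}=F^{a+1}_{ij}-F^a_{ij}$. The inequalities $\bar z_j\ge0$ in (A5) say that $G^a_{ij}$ is increasing in $i$. This is the tail-sum supermodularity of the fully observed theory. The remaining inequalities are the price of partial observation. They say that $\sum_{m,n>i}q_mq_n\gamma_{mn}\ge0$ for all $q\ge0$, where, for fixed $a,i,j$,
\[
\gamma_{mn}=(G^a_{m,j+1}-G^a_{i,j+1})F^a_{nj}-(G^a_{mj}-G^a_{ij})F^a_{n,j+1}.
\]
So they are copositivity conditions, like (A4), and $\gamma_{mn}+\gamma_{nm}\ge0$ is sufficient for them. By Lemma~\ref{lm:H}(b) in the Appendix, under (A3) another sufficient condition for (A5) is
\[
(P_{a+1}-P_a)'(e_{i+1}-e_i)\in H(P_a'e_X)\qquad\text{for all }a<A,\ i<X,
\]
which consists of $O(AX^2)$ scalar inequalities. For $X=2$, (A4) and (A5) say that $p^a_{i2}$ is increasing in $a$ and supermodular in $(i,a)$. These are conditions of the type used by \citet{Alb79}.

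Reversing the labels of states, observations and actions gives a version of all our results for increasing costs, with distribution functions in place of tail sums.

\subsection{The Monotone Policy Theorem}

Proofs of all results are in the Appendix.

\begin{theorem}\label{th:main}
Assume (A1)--(A5). Then $Q(\pi,a+1)-Q(\pi,a)$ is MLR decreasing in $\pi$ for every $a<A$, and
\[
\pi\lr\tilde\pi\quad\Longrightarrow\quad\mu^*(\pi)\le\mu^*(\tilde\pi).
\]
The same holds at every stage of a finite horizon problem whose stage costs satisfy (A1) and (A2) with $f=0$.
\end{theorem}

The proof also shows that (A4) and (A5) may be dropped for any $a$ such that $P_a$ has identical rows. Hence action 1 can be a replacement action, as in \citet{Lov87}, while the other actions control the dynamics.

The proof carries two properties of a smoothed value function through value iteration. The first is monotonicity in the hazard rate order, which is stronger than Lovejoy's MLR monotonicity. The second is that the mixed second derivative along any two MLR-increasing directions is nonpositive. The two are needed together. Bayes' rule does not preserve the hazard rate order, but the second property restores the first after averaging over the observation. Together they allow gradients to be compared along a specially chosen path, which gives submodularity of $Q$. Submodularity in turn preserves the second property under minimization over actions.

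Propagating convexity jointly with supermodularity is a familiar strategy \citep{Alb79,HP92,SM02}, and the second property is a relative of directional concavity \citep{SS90}. What is different here is that the cone of admissible directions varies with the belief.

Theorem~\ref{th:main} gives a threshold structure. On every segment from $e_1$ to a belief, or from a belief to $e_X$, the policy $\mu^*$ is an increasing step function. It also has the following consequences.

\begin{corollary}\label{cor}
Assume (A1)--(A5).
\begin{enumerate}
\item[(a)] Run $\mu^*$ from priors $\pi_0\lr\tilde\pi_0$ along two observation sequences of positive likelihood with $y_k\le\tilde y_k$ for all $k$. Then the actions satisfy $a_k\le\tilde a_k$ for all $k$.
\item[(b)] Let $A=2$ and add a charge $\lambda\in\R$ to the cost of action 2. There is an MLR increasing function $w$ on $\Pi$ such that action 2 is optimal at $\pi$ if and only if $\lambda\le w(\pi)$, and action 1 is optimal if and only if $\lambda\ge w(\pi)$.
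\end{enumerate}
\end{corollary}

Part (b) says that the POMDP, viewed as an arm of a restless bandit, is indexable in the sense of \citet{Whi88}. For multi-state partially observed arms, indexability has been proved in models with restarts \citep{MK21,AM22}. No restart is needed here.

\section{Necessity of the Conditions}

Call a list $(P_1,\dots,P_A)$ \emph{uniformly monotone} if the following holds. For every finite horizon, every TP2 sensor, and all stage costs that are decreasing and submodular, there is an MLR increasing selection of optimal actions at every stage.

\subsection{Finitely Many Actions}

\begin{theorem}\label{th:iff}
Let $P_1,\dots,P_A$ be TP2 and satisfy (A4). Then they are uniformly monotone if and only if (A5) holds. If (A5) fails, monotonicity already fails in a two-stage problem whose sensor reports only whether $x\ge j$, for some $j$.
\end{theorem}

So (A5) cannot be weakened by any theorem that applies to all sensors and all stage costs of this kind.

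\subsection{A Continuum of Control Levels}

When the actions can be taken arbitrarily close to each other, (A4) is forced as well. This gives a characterization that assumes only strict total positivity.

\begin{theorem}\label{th:cont}
Let $P(s)$, $s\in[0,1]$, be a continuous family of transition matrices whose entries and $2\times2$ minors are strictly positive. Then $(P(s_1),\dots,P(s_A))$ is uniformly monotone for every finite list $s_1<\dots<s_A$ if and only if every pair $(P(s),P(\tilde s))$ with $s<\tilde s$ satisfies (A4) and (A5).
\end{theorem}

The restriction on the sensor cannot simply be dropped either. Take $X=2$, $P_1=P_2=I$, and last-stage costs $0$ and $[1,-1]'$. At the preceding stage, let action 1 be free and uninformative, and let action 2 reveal the state at cost $\kappa\in(0,\rho/2)$. Then $Q_2(\pi,2)-Q_2(\pi,1)=\kappa-\rho\min(\pi_1,\pi_2)$, so action 2 is optimal only at intermediate beliefs.

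\section{Numerical Examples}

\emph{Example 1. A model with known myopic bounds.} Example~4 of \citet{KP15} has Gaussian observations, costs $c_1=[1,1.1,1.2]'$ and $c_2=[1.2,1.1,1.1]'$, and
\[
P_2=\begin{pmatrix}1&0&0\\1-2\theta_1&\theta_1&\theta_1\\1-2\theta_2&\theta_2&\theta_2\end{pmatrix},\qquad P_1=P_2^2,\qquad 0\le\theta_1\le\theta_2\le\tfrac12 .
\]
Put $\vartheta=[0,\theta_1,\theta_2]'$, $\kappa=\theta_1+\theta_2$ and $u=[0,\frac12,\frac12]'$. Row $i$ of $P_2$ is $e_1+2\vartheta_i(u-e_1)$, and row $i$ of $P_1$ is $e_1+2\kappa\vartheta_i(u-e_1)$. All rows lie on the MLR-ordered segment from $e_1$ to $u$, and (A3) and (A4) follow. The vector in (A5) is a nonnegative multiple of $u-e_1$, so (A5) holds by Lemma~\ref{lm:H}(a).

Choose $f=-(I-\rho P_1)^{-1}c_1$. Then $C_1=0$ and $(e_1-u)'f=0.15/(1-\rho\kappa^2)$, which gives
\[
C_2=[0.2,\,0,\,-0.1]'+\tau\vartheta,\qquad \tau=\frac{0.3\rho(1-\kappa)}{1-\rho\kappa^2}\le\frac{0.3}{1+\kappa}.
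\]
This vector is decreasing, since $\tau\theta_1\le0.15$ and $\tau(\theta_2-\theta_1)\le0.3\,\theta_2/(1+\theta_2)\le0.1$. The optimal policy is therefore monotone for all $\theta_1,\theta_2$ and $\rho$.

\medskip\noindent
\emph{Example 2. Controlled bottleneck with any number of states and actions.} Suppose that the next state is the minimum of an uncontrolled draw and an independent cap whose law depends on the action. Then $F^a_{ij}=\varphi_a(j)F_{ij}$ with $\varphi_a(1)=1$. Assume that $\varphi_a>0$ and that $\varphi_{a+1}/\varphi_a$ is increasing. In this case (A5) follows from (A3). Indeed $P_a'(q-e_i)\in H(P_a'q)$ by Lemma~\ref{lm:H}(a), and the vector in (A5) is obtained from it by multiplying the tail sums by the nonnegative increasing sequence $\varphi_{a+1}/\varphi_a-1$.

For a concrete case let $0<\theta_1<\dots<\theta_X\le1$ and $0<s_1<\dots<s_A\le\frac12$, and set
\[
F^a_{ij}=(s_a\theta_i)^{j-1}.
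\]
In each period the system climbs a quality ladder from the bottom, and each step succeeds with probability $s_a\theta_i$. The $P_a$ are positive and have full rank, because $F^a$ is a Vandermonde matrix. The ratio $p^a_{i,j+1}/p^a_{ij}$ is $s_a\theta_i$ for $j<X-1$ and $s_a\theta_i/(1-s_a\theta_i)$ for $j=X-1$. Both are strictly increasing in $i$, so the $P_a$ are TP2.

To check (A4), regard $\xi=P_a'\pi$ as a function of $s=s_a$. Then $s\,\partial_s\log\xi_X=X-1$. For $j<X$ we have $s\,\partial_s\log\xi_j=j-1-E_j$, where $E_j$ is a weighted mean of the numbers $s\theta_i/(1-s\theta_i)\in(0,1]$. Hence each ratio $\xi_{j+1}/\xi_j$ is strictly increasing in $s$. In (A5) the ratio of tail sums equals
\[
\bigl((s_{a+1}/s_a)^{j-1}-1\bigr)\Bigl(1-\theta_i^{\,j-1}\Big/\sum\nolimits_lq_l\theta_l^{\,j-1}\Bigr),
\]
which is strictly increasing in $j$. By compactness, (A3)--(A5) also hold for all sufficiently close transition matrices. So the conditions hold on a nonempty open set for every $X$ and $A$.

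Take $c(x,a)=k_a-r_x$, with arbitrary effort costs $k_a$ and increasing revenues $r_x$. By Theorem~\ref{th:main}, optimal effort increases with the belief for every TP2 sensor and every $\rho$. Here the immediate cost differences do not depend on the state, so the monotonicity comes entirely from the continuation value.

\medskip\noindent
\emph{Example 3. Tail-sum supermodularity is not enough.} Let $X=5$, $A=2$, $\rho=\frac12$, $c_1=0$ and $c_2=[32,32,7,7,-82]'$. The sensor reports $y=1$ if $x=1$ and $y=2$ otherwise. Let
\[
P_1=\frac16\begin{pmatrix}3&2&0&0&1\\3&2&0&0&1\\3&2&0&0&1\\2&2&0&0&2\\2&2&0&0&2\end{pmatrix},\qquad
P_2=\frac16\begin{pmatrix}2&2&0&0&2\\2&2&0&0&2\\2&2&0&0&2\\0&3&0&0&3\\0&3&0&0&3\end{pmatrix}.
\]
(A1)--(A3) hold with $f=0$. (A4) holds because every row of $P_2$ MLR dominates every row of $P_1$. The only nonzero mixed difference of adjacent rows is $(P_2-P_1)'(e_4-e_3)=(e_2-e_1)/6$. So the tail sums are supermodular, and the fully observed problem has a monotone optimal policy. However, (A5) fails.

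We claim that $Q(\pi,a)=\alpha_a'\pi$, where
\[
\alpha_1=[-8,-8,-8,-16,-16]',\qquad\alpha_2=[16,16,-9,-15,-104]'.
\]
Let $V(\pi)=\min_a\alpha_a'\pi$. Every $\xi=P_a'\pi$ is supported on $\{1,2,5\}$ and has $\xi_2\le2\xi_5$. Hence $\alpha_1$ attains the minimum after $y=1$ and $\alpha_2$ attains it after $y=2$, so that $W(\xi)=-8\xi_1+16\xi_2-104\xi_5$. Substituting in \eqref{eq:bellman} returns $\alpha_1$ and $\alpha_2$, which proves the claim. Since $\alpha_2-\alpha_1=[24,24,-1,1,-88]'$, the unique optimal actions at $e_2\lr e_3\lr e_4\lr e_5$ are $1,2,1,2$.

\subsubsection*{Discussion}

Example 3 shows why first order dominance is the wrong condition. Under the optimal policy, state 2 is more costly than state 1, because the sensor pools it with state 5 and so triggers an expensive action. Lemma~\ref{lm:obs} below shows what survives of state monotonicity: each state is at least as costly as the \emph{average} of the states above it. The cone $H$ is dual to this property.

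The results have limits. They concern models in which a higher action raises the belief and does so more effectively in higher states. They do not cover controlled sensing or general imperfect repair. The necessity statements quantify over sensors and stage-dependent costs, so a particular model can have a monotone policy without satisfying (A5).

\section*{Appendix}

We use the following standard facts \citep{Kar68,SS07}. The relation $\lr$ is a partial order on $\Pi$. If $p\lr q$, then $\bar p_j\le\bar q_j$ and $\bar p_{j+1}\bar q_j\le\bar p_j\bar q_{j+1}$. By the Cauchy--Binet formula, products of TP2 matrices are TP2, and $p\lr q$ implies $P'p\lr P'q$ for every TP2 stochastic matrix $P$.

Products, quotients and exponentials of vectors are taken componentwise. For $\xi>0$, call $v\in\R^X$ \emph{$\xi$-increasing} if $v/\xi$ is increasing. Let $K(\xi)$ be the set of $\xi$-increasing vectors with zero sum. Cauchy--Binet also shows that if $P$ is positive and TP2 and $v$ is $\xi$-increasing, then $P'v$ is $P'\xi$-increasing. For $1\le i<X$ put
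\[
z^i(\xi)=\sum_{x>i}\xi_x(e_x-e_i).
\]
The $j$th tail sum of $z^i(\xi)$ is $0$ for $j\le i$ and $\bar\xi_j$ for $j>i$.

\begin{lemma}\label{lm:H}
Let $\xi$ be a belief.
\begin{enumerate}
\item[(a)] $H(\xi)$ is the convex cone generated by the differences $q-p$ of beliefs with $p\lr q$ and $\xi\lr q$.
\item[(b)] If $\xi\lr\tilde\xi$, then $H(\tilde\xi)\subseteq H(\xi)$. If $P$ is TP2 and stochastic, then $P'H(\xi)\subseteq H(P'\xi)$.
\item[(c)] If $\xi>0$, then $K(\xi)\subseteq H(\xi)$, and $H(\xi)$ is generated by $z^1(\xi),\dots,z^{X-1}(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z=q-p$ be as in (a). Then $\bar z_1=0$ and $\bar z_j\ge0$. If $\bar q_j=0$, then $\bar z_j=\bar z_{j+1}=0$. Otherwise put $t=\bar q_{j+1}/\bar q_j$. Then $\bar z_{j+1}\ge t\bar z_j$ and $\bar\xi_{j+1}\le t\bar\xi_j$, so $\bar z_{j+1}\bar\xi_j\ge\bar z_j\bar\xi_{j+1}$. Thus $z\in H(\xi)$.

Conversely, let $z\in H(\xi)$ and let $J$ be the largest state in the support of $\xi$. The ratios $r_j=\bar z_j/\bar\xi_j$, $j\le J$, increase from $r_1=0$. Comparing tail sums gives
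\begin{equation}\label{eq:decomp}
z=\sum_{i<J}(r_{i+1}-r_i)\,z^i(\xi)+\sum_{J\le i<X}\bar z_{i+1}(e_{i+1}-e_i).
\end{equation}
For $i<J$ we have $z^i(\xi)=\bar\xi_{i+1}(q-e_i)$, where $q$ is $\xi$ conditioned on $\{x>i\}$, and $e_i,\xi\lr q$. For $i\ge J$ we have $e_i,\xi\lr e_{i+1}$. This proves (a), and (b) follows from (a). If $\xi>0$ and $\nu\in K(\xi)$, then $\xi\lr\xi+t\nu$ for small $t>0$, so $\nu\in H(\xi)$ by (a). The rest of (c) is \eqref{eq:decomp} with $J=X$.
\end{proof}

Let $\cC$ be the class of smooth functions $V$ on $(0,\infty)^X$ that are positively homogeneous of degree one and satisfy, at every $\xi$,
\begin{description}
\item[(C1)] $\nabla V(\xi)'z^i(\xi)\le0$ for all $i<X$;
\item[(C2)] $u'\nabla^2V(\xi)\,v\le0$ for all $\xi$-increasing $u$ and $v$.
\end{description}
Both conditions are unchanged when $\xi$ is rescaled. By Lemma~\ref{lm:H}(c), at a positive belief (C1) is equivalent to $\nabla V(\xi)'z\le0$ for all $z\in H(\xi)$. The next three lemmas deal with the observation, the comparison of two actions, and the minimization.

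\begin{lemma}\label{lm:obs}
Let $B$ be a finite, positive, TP2 stochastic matrix. If $V\in\cC$, then $W(\xi)=\sum_yV(B_y\xi)$ is in $\cC$.
\end{lemma}

\begin{proof}
If $u$ is $\xi$-increasing, then $B_yu$ is $B_y\xi$-increasing. So $W$ satisfies (C2). To prove (C1), define
\[
m_i(\xi)=\frac1{\bar\xi_{i+1}}\sum_{x>i}\xi_x\,\partial_xV(\xi),\qquad 0\le i<X .
\]
Condition (C1) for $V$ says that $m_i\le\partial_iV$ for $i\ge1$. Since $m_{i-1}$ is a convex combination of $\partial_iV$ and $m_i$, the sequence $m_i(\xi)$ is decreasing in $i$.

Let $h$ be an increasing vector, and let $\one_{>i}$ be the indicator vector of $\{x>i\}$. At any $\xi$,
\begin{align*}
\bar\xi_{i+1}\,\frac{d}{dt}\,m_i(\xi e^{th})\Big|_{t=0}
&=(h\xi)'\nabla^2V(\xi)(\one_{>i}\xi)+\sum_{x>i}h_x\xi_x(\partial_xV-m_i)\\
&=(h\xi)'\nabla^2V(\xi)(\one_{>i}\xi)+\sum_{i<j<X}(h_{j+1}-h_j)\,\bar\xi_{j+1}(m_j-m_i)\ \le\ 0 .
\end{align*}
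Hence $m_i(\tilde\xi)\le m_i(\xi)$ whenever $\tilde\xi/\xi$ is increasing. As $B$ is TP2, it follows that $m_i(B_y\xi)$ is decreasing in $y$.

Fix $1\le i<X$ and put $\omega_y=\sum_{x>i}\xi_xb_{xy}/\bar\xi_{i+1}$. This distribution is a mixture of the rows of $B$ with index $x>i$, so it stochastically dominates row $i$. Using $\partial_xW(\xi)=\sum_yb_{xy}(\partial_xV)(B_y\xi)$, we get
\[
\frac1{\bar\xi_{i+1}}\sum_{x>i}\xi_x\partial_xW(\xi)=\sum_y\omega_y\,m_i(B_y\xi)\le\sum_yb_{iy}\,m_i(B_y\xi)\le\sum_yb_{iy}(\partial_iV)(B_y\xi)=\partial_iW(\xi).
\]
This is (C1) for $W$.
\end{proof}

\begin{lemma}\label{lm:path}
Let $W\in\cC$ and let $\xi^0\lr\xi^1$ be positive beliefs. Suppose that $\nu^0\in K(\xi^0)$, $\nu^1\in K(\xi^1)$ and $\nu^1-\nu^0\in H(\xi^0)$. Then
\[
\nabla W(\xi^1)'\nu^1\le\nabla W(\xi^0)'\nu^0 .
\]
\end{lemma}

\begin{proof}
A positive vector $\xi$ is determined up to scale by its ratios $L_j=\xi_{j+1}/\xi_j$, and $\nabla W(\xi)$ depends only on these ratios. A vector $v$ is $\xi$-increasing exactly when $v_{j+1}\ge L_jv_j$ for all $j$. Let $L^0\le L^1$ be the ratios of $\xi^0$ and $\xi^1$. We pass from $(\xi^0,\nu^0)$ to $(\xi^1,\nu^1)$ by two kinds of move, neither of which increases $\nabla W(\xi)'v$.

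\emph{Move 1: replace $\xi$ by $\tilde\xi$,} provided that $\tilde\xi/\xi$ is increasing and $v$ is both $\xi$-increasing and $\tilde\xi$-increasing. On the segment $\xi_t=(1-t)\xi+t\tilde\xi$, both $v$ and $\tilde\xi-\xi$ are $\xi_t$-increasing. So $\nabla W(\xi_t)'v$ is decreasing in $t$ by (C2).

\emph{Move 2: add to $v$ a nonnegative multiple of $z^i(\xi^0)$,} provided that $\xi$ has ratios $L^0_j$ for all $j>i$. In that case $z^i(\xi^0)$ is a positive multiple of $z^i(\xi)$, and (C1) applies.

Let $r_j=(\bar\nu^1_j-\bar\nu^0_j)/\bar\xi^0_j$, so that $0=r_1\le\dots\le r_X$. For $0\le k<X$, let $\zeta^k$ be a positive vector with ratios $L^1_j$ for $j\le k$ and $L^0_j$ for $j>k$, and let
\[
v^k=\nu^0+\sum_{i\le k}(r_{i+1}-r_i)\,z^i(\xi^0).
\]
Thus $\zeta^0\propto\xi^0$, $v^0=\nu^0$ and $v^{X-1}=\nu^1$. The $j$th tail sum of $v^k$ is $\bar\nu^0_j+r_{\min(j,k+1)}\bar\xi^0_j$. Therefore
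\begin{equation}\label{eq:vk}
v^k_j=\nu^1_j\quad(j\le k),\qquad v^k_j=\nu^0_j+r_{k+1}\xi^0_j\quad(j>k).
\end{equation}
Let $k^*$ be the largest $k\le X-1$ such that $\nu^1_1,\dots,\nu^1_k\le0$.

For $k=1,\dots,k^*$ we make the two steps
\[
(\zeta^{k-1},v^{k-1})\ \longrightarrow\ (\zeta^{k-1},v^k)\ \longrightarrow\ (\zeta^k,v^k).
\]
The first is Move 2 with $i=k$. The second is Move 1, once we check that $v^k_{j+1}\ge L_jv^k_j$ for the ratios of both $\zeta^{k-1}$ and $\zeta^k$. For $j<k$ this follows from \eqref{eq:vk} and $\nu^1\in K(\xi^1)$. For $j>k$ it follows from \eqref{eq:vk} and $\nu^0\in K(\xi^0)$. For $j=k$, note that
\[
v^k_k\le v^{k-1}_k=\nu^0_k+r_k\xi^0_k\le\nu^0_k+r_{k+1}\xi^0_k .
\]
Since also $v^k_k=\nu^1_k\le0$, we obtain
\[
v^k_{k+1}=\nu^0_{k+1}+r_{k+1}\xi^0_{k+1}\ \ge\ L^0_k(\nu^0_k+r_{k+1}\xi^0_k)\ \ge\ L^0_kv^k_k\ \ge\ L^1_kv^k_k ,
\]
as required.

We have now reached $(\zeta^{k^*},v^{k^*})$. Applying Move 2 for each $i>k^*$ leads to $(\zeta^{k^*},\nu^1)$. For $k^*<j<X$ we have $\nu^1_j>0$, because $\nu^1/\xi^1$ is increasing. Hence $\nu^1_{j+1}\ge L^1_j\nu^1_j\ge L^0_j\nu^1_j$ for these $j$. So $\nu^1$ is $\zeta^{k^*}$-increasing as well as $\xi^1$-increasing, and a final Move 1 leads to $(\xi^1,\nu^1)$.
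\end{proof}

\begin{lemma}\label{lm:min}
Let $U_1,\dots,U_A\in\cC$. Suppose that $\nabla U_a(\pi)'\delta$ is decreasing in $a$ for every positive belief $\pi$ and every $\delta\in K(\pi)$. Then for $\varepsilon>0$ the homogeneous extension of
\[
V(\pi)=-\varepsilon\log\sum_ae^{-U_a(\pi)/\varepsilon}
\]
is in $\cC$.
\end{lemma}

\begin{proof}
Fix a positive belief $\pi$, and let $\omega_a\propto e^{-U_a(\pi)/\varepsilon}$ be probability weights. For zero-sum $u$ and $v$,
\[
\nabla V'u=\sum_a\omega_a\nabla U_a'u,\qquad
u'\nabla^2V\,v=\sum_a\omega_a\,u'\nabla^2U_a\,v-\frac1\varepsilon\,\mathrm{Cov}_\omega\bigl(\nabla U_a'u,\nabla U_a'v\bigr).
\]
The first identity gives (C1). By homogeneity $\nabla^2V(\pi)\pi=0$, so it suffices to check (C2) for $u,v\in K(\pi)$. Both arguments of the covariance are then decreasing in $a$. The covariance is therefore nonnegative, and (C2) follows.
\end{proof}

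\medskip\noindent\emph{Proof of Theorem~\ref{th:main}.}

\emph{Step 1: reductions.} Replace $c_a$ by $C_a$. Since value iteration converges, it suffices to show for a fixed finite horizon with decreasing submodular stage costs that
\begin{equation}\label{eq:sub}
Q_n(\tilde\pi,a+1)-Q_n(\tilde\pi,a)\le Q_n(\pi,a+1)-Q_n(\pi,a)\qquad\text{whenever }\pi\lr\tilde\pi .
\end{equation}
For a fixed horizon, the cost of a policy is Lipschitz in the rows of $P_a$ and $B$ in total variation, uniformly over policies and priors. So \eqref{eq:sub} is preserved under limits of these kernels.

For continuous observations, partition $\R$ into the dyadic intervals of length $2^{-m}$ in $[-m,m]$ and the two remaining half-lines. On each cell, replace the density $b_{x\cdot}$ by one of the same mass and of a fixed shape, uniform on the bounded cells. The new densities converge to the old ones in $L^1$ as $m\to\infty$. For the new sensor the cell index is a sufficient statistic, and the matrix of cell probabilities is TP2. So we may assume that the observation set is finite.

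Let $S_\eta$ be the square stochastic matrix, of whichever size is needed, with row entries proportional to $\eta^{(i-j)^2}$, where $0<\eta<1$. It is positive and TP2, and it tends to $I$ as $\eta\to0$. Replacing $P_a$ by $P_aS_\eta$ and $B$ by $BS_\eta$ preserves (A3) and (A4). It preserves (A5) by Lemma~\ref{lm:H}(b). So we may assume that all $P_a$ and $B$ are positive. Approximating $\pi,\tilde\pi$ by $S_\eta'\pi,S_\eta'\tilde\pi$, we may also assume that the two beliefs are positive.

\emph{Step 2: a consequence of (A5).} We claim that
\begin{equation}\label{eq:mixed}
(P_{a+1}-P_a)'\delta\in H(P_a'\pi)\qquad\text{for every positive belief $\pi$ and every }\delta\in K(\pi).
\end{equation}
Write $\delta=h\pi$ with $h$ increasing and $h'\pi=0$. Let $q^k$ be $\pi$ conditioned on $\{x>k\}$. Then
\[
\delta=\sum_{k<X}(h_{k+1}-h_k)\,\bar\pi_{k+1}\sum_{i\le k}\pi_i\,(q^k-e_i).
\]
By (A5), $(P_{a+1}-P_a)'(q^k-e_i)\in H(P_a'q^k)$. This cone is contained in $H(P_a'\pi)$ by Lemma~\ref{lm:H}(b), because $\pi\lr q^k$. The claim follows.

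\emph{Step 3: induction.} Fix $\varepsilon>0$. Define $V^\varepsilon_n$ and $Q^\varepsilon_n$ by the dynamic programming recursion, with the minimum replaced by the soft minimum of Lemma~\ref{lm:min}. On positive beliefs these functions differ from $V_n$ and $Q_n$ by at most $n\varepsilon\log A$.

We have $V_0^\varepsilon=0\in\cC$. Suppose that $V^\varepsilon_{n-1}\in\cC$. By Lemma~\ref{lm:obs}, $W(\xi)=\sum_yV^\varepsilon_{n-1}(B_y\xi)$ is in $\cC$. Put
\[
U_a(\pi)=Q^\varepsilon_n(\pi,a)=c_{n,a}'\pi+\rho\,W(P_a'\pi).
\]
Then $U_a$ satisfies (C2), because $P_a'$ maps $\pi$-increasing vectors to $P_a'\pi$-increasing vectors. It satisfies (C1) as well. Indeed, if $z\in H(\pi)$, then $c_{n,a}'z\le0$ because the cost is decreasing, and $P_a'z\in H(P_a'\pi)$ by Lemma~\ref{lm:H}(b). So $U_a\in\cC$.

Let $\pi$ be a positive belief and $\delta\in K(\pi)$. Set
\[
\xi^0=P_a'\pi,\qquad\xi^1=P_{a+1}'\pi,\qquad\nu^0=P_a'\delta,\qquad\nu^1=P_{a+1}'\delta .
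\]
The hypotheses of Lemma~\ref{lm:path} hold by (A3), (A4) and \eqref{eq:mixed}. Together with submodularity of the costs, that lemma gives
\begin{equation}\label{eq:grad}
\bigl(\nabla U_{a+1}(\pi)-\nabla U_a(\pi)\bigr)'\delta=(c_{n,a+1}-c_{n,a})'\delta+\rho\bigl[\nabla W(\xi^1)'\nu^1-\nabla W(\xi^0)'\nu^0\bigr]\le0 .
\end{equation}
(If $P_a$ has identical rows, then $\nu^0=0$. In that case \eqref{eq:grad} follows directly from (C1) and Lemma~\ref{lm:H}(c), without (A4) or (A5).) Lemma~\ref{lm:min} now gives $V^\varepsilon_n\in\cC$, which completes the induction.

\emph{Step 4: conclusion.} If $\pi\lr\tilde\pi$ are positive, then $\tilde\pi-\pi\in K(\pi_t)$ at every point $\pi_t$ of the segment between them. Integrating \eqref{eq:grad} along the segment and letting $\varepsilon\to0$ gives \eqref{eq:sub}.

The last step is the usual one \citep{Top98}. If $a<\mu^*(\pi)$, then $Q(\pi,\mu^*(\pi))<Q(\pi,a)$. By submodularity, $Q(\tilde\pi,\mu^*(\pi))<Q(\tilde\pi,a)$ for every $\tilde\pi$ with $\pi\lr\tilde\pi$. So $a$ is not optimal at $\tilde\pi$, and $\mu^*(\tilde\pi)\ge\mu^*(\pi)$. \hfill$\square$

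\medskip\noindent\emph{Proof of Corollary~\ref{cor}.}
(a) If $\pi_k\lr\tilde\pi_k$, then $a_k\le\tilde a_k$ by Theorem~\ref{th:main}. By (A3) and (A4), $P_{a_k}'\pi_k\lr P_{\tilde a_k}'\tilde\pi_k$. Multiplying these MLR inequalities by the TP2 inequalities of $B$ for $y_{k+1}\le\tilde y_{k+1}$ gives $\pi_{k+1}\lr\tilde\pi_{k+1}$. The claim follows by induction.

(b) The charge does not affect (A1) or (A2). Let $\Delta_\lambda(\pi)=Q^\lambda(\pi,2)-Q^\lambda(\pi,1)$. We show that
\begin{equation}\label{eq:index}
\Delta_{\tilde\lambda}(\pi)-\Delta_\lambda(\pi)\ge\tilde\lambda-\lambda\qquad\text{for }\lambda<\tilde\lambda .
\end{equation}
As in Step 1, it suffices to treat a finite horizon and finite positive kernels. Put $D_n=V^{\tilde\lambda}_n-V^\lambda_n$ and $R_n=Q^{\tilde\lambda}_n-Q^\lambda_n$. Suppose that $D_{n-1}$ is MLR increasing, as is true for $D_0=0$.

Then $\sum_yD_{n-1}(B_y\xi)$ is MLR increasing in $\xi$. This is the argument of \citet{Lov87}: the posterior is MLR increasing in both $\xi$ and $y$, and the law of $y$ is stochastically increasing in $\xi$. By (A3) and (A4), $R_n(\pi,a)$ is MLR increasing in $\pi$, and $R_n(\pi,2)-R_n(\pi,1)\ge\tilde\lambda-\lambda$. The last inequality is \eqref{eq:index} for horizon $n$.

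To continue the induction, let $\pi\lr\tilde\pi$. Let $\tilde a$ minimize $Q_n^{\tilde\lambda}(\tilde\pi,\cdot)$ and let $a$ minimize $Q_n^\lambda(\pi,\cdot)$. If $\tilde a\ge a$, then $D_n(\tilde\pi)\ge R_n(\tilde\pi,\tilde a)\ge R_n(\pi,a)\ge D_n(\pi)$. If $\tilde a<a$, then by \eqref{eq:sub},
\[
D_n(\tilde\pi)-D_n(\pi)\ge\bigl[R_n(\tilde\pi,\tilde a)-R_n(\pi,\tilde a)\bigr]+\bigl[Q_n^\lambda(\pi,a)-Q_n^\lambda(\pi,\tilde a)\bigr]-\bigl[Q_n^\lambda(\tilde\pi,a)-Q_n^\lambda(\tilde\pi,\tilde a)\bigr]\ge0 .
\]
So $D_n$ is MLR increasing, and \eqref{eq:index} follows.

The function $\lambda\mapsto\Delta_\lambda(\pi)$ is continuous, so by \eqref{eq:index} it has a unique zero $w(\pi)$. Since $\Delta_\lambda$ is MLR decreasing, $w$ is MLR increasing. \hfill$\square$

\medskip\noindent\emph{Proof of Theorem~\ref{th:iff}.}
Sufficiency is Theorem~\ref{th:main}. Suppose that (A5) fails for some $a$. We construct a two-stage problem. At the first stage, action $a$ costs $0$, action $a+1$ costs $\kappa$, and every other action has a prohibitively large constant cost. These costs are decreasing and submodular. With $W$ formed from the last stage, put
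\[
d(\pi)=W(P_{a+1}'\pi)-W(P_a'\pi).
\]
It suffices to find $\pi\lr\tilde\pi$ with $d(\pi)<d(\tilde\pi)$. We can then choose $\kappa$ so that $\kappa+\rho d(\pi)<0<\kappa+\rho d(\tilde\pi)$. This makes $a+1$ uniquely optimal at $\pi$ and $a$ uniquely optimal at $\tilde\pi$.

\emph{Case 1: $G^a_{lj}<G^a_{ij}$ for some $i<l$ and some $j$.} Give every action the last-stage cost $-1$ in states $x\ge j$ and $0$ elsewhere. For any sensor $W(\xi)=-\bar\xi_j$, and so $d(e_i)=-G^a_{ij}<-G^a_{lj}=d(e_l)$.

\emph{Case 2: $G^a_{ij}$ is increasing in $i$ for every $j$.} Then there are $i$, $q$ and $j$ such that $z=(P_{a+1}-P_a)'(q-e_i)$ and $\xi=P_a'q$ satisfy $0\le\bar z_{j+1}\bar\xi_j<\bar z_j\bar\xi_{j+1}$. Subtracting $\bar z_{j+1}\bar\xi_{j+1}$ from both sides of the strict inequality gives $\bar z_{j+1}\xi_j<z_j\bar\xi_{j+1}$, whose left side is nonnegative. Hence there is $\ell>0$ with $\bar z_{j+1}<\ell z_j$ and $\ell\xi_j<\bar\xi_{j+1}$. The vector $g=\one_{>j}-\ell e_j$ therefore satisfies
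\[
g'z<0<g'\xi .
\]
Let the sensor report whether $x\ge j$. At the last stage let action 1 cost $0$, and let every other action cost
\begin{equation}\label{eq:test}
\ell\ \text{ in states }x\le j,\qquad-1\ \text{ in states }x>j .
\end{equation}
These costs are decreasing and submodular, and $W(\zeta)=-\max(g'\zeta,0)$.

Take $\tilde\pi=q$ and $\pi=(1-t)q+te_i\lr q$, with $t>0$ so small that $g'P_a'\pi>0$. If $g'\zeta>0$ and $\zeta\lr\tilde\zeta$, then $g'\tilde\zeta\ge0$; this follows from the MLR inequalities between state $j$ and the states above it. So by (A4), $W(\zeta)=-g'\zeta$ at all four points $P_a'\pi$, $P_{a+1}'\pi$, $P_a'q$ and $P_{a+1}'q$. Therefore $d(q)-d(\pi)=-t\,g'z>0$. \hfill$\square$

\medskip\noindent\emph{Proof of Theorem~\ref{th:cont}.}
Sufficiency is Theorem~\ref{th:main}. For necessity it is enough to prove (A4) for every pair, since Theorem~\ref{th:iff} then gives (A5).

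Suppose that (A4) fails for some pair. By continuity it fails at a positive belief $\pi$. Write $\xi(s)=P(s)'\pi$. For some $j$, the ratio $L(s)=\xi_{j+1}(s)/\xi_j(s)$ satisfies $L(\tilde s)<L(s)$ for some $s<\tilde s$. By repeated bisection we obtain such pairs with $s$ and $\tilde s$ both converging to a point $s^*$. For each pair choose $\ell\in(L(\tilde s),L(s))$.

Use the two actions $s$ and $\tilde s$ and the last-stage costs \eqref{eq:test}. Let the sensor report which of the sets $\{x<j\}$, $\{j,j+1\}$ and $\{x>j+1\}$ contains the state. With the convention $\bar\zeta_{X+1}=0$,
\[
W(\zeta)=-\max(\zeta_{j+1}-\ell\zeta_j,\,0)-\bar\zeta_{j+2}.
\]
Near $\pi$, the first term is linear at $P(s)'\pi$ and vanishes at $P(\tilde s)'\pi$. Let $d$ be as in the previous proof, and put $\nu(s)=P(s)'(e_X-\pi)$. The derivative of $d$ at $\pi$ in the direction $e_X-\pi$ is
\[
\nu_{j+1}(s)-\ell\,\nu_j(s)+\bar\nu_{j+2}(s)-\bar\nu_{j+2}(\tilde s).
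\]
Along our sequence of pairs this converges to $p_{X,j+1}(s^*)-L(s^*)\,p_{Xj}(s^*)$. The limit is positive, because $L(s^*)$ is an average, with positive weights, of the ratios $p_{i,j+1}(s^*)/p_{ij}(s^*)$, which are strictly increasing in $i$.

So for some pair and some small $t>0$, the belief $\tilde\pi=\pi+t(e_X-\pi)$ satisfies $\pi\lr\tilde\pi$ and $d(\pi)<d(\tilde\pi)$. As in the previous proof, that pair is not uniformly monotone. \hfill$\square$

\begin{thebibliography}{99}\small

\bibitem[Akbarzadeh and Mahajan(2022)]{AM22}
Akbarzadeh N, Mahajan A (2022) Partially observable restless bandits with restarts: Indexability and computation of Whittle index. \emph{Proc. 61st IEEE Conf. Decision and Control}, 4898--4904.

\bibitem[Albright(1979)]{Alb79}
Albright SC (1979) Structural results for partially observable Markov decision processes. \emph{Oper. Res.} 27(5):1041--1053.

\bibitem[Hopenhayn and Prescott(1992)]{HP92}
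Hopenhayn HA, Prescott EC (1992) Stochastic monotonicity and stationary distributions for dynamic economies. \emph{Econometrica} 60(6):1387--1406.

\bibitem[Karlin(1968)]{Kar68}
Karlin S (1968) \emph{Total Positivity}, Vol.~1. Stanford University Press.

\bibitem[Krishna et~al.(2026)]{KMK26}
Krishna A, Meshram R, Kaza KR (2026) Optimal threshold type policies for partially observable restless bandits. arXiv:2609.13886.

\bibitem[Krishnamurthy(2016)]{Kri16}
Krishnamurthy V (2016) \emph{Partially Observed Markov Decision Processes: From Filtering to Controlled Sensing}. Cambridge University Press.

\bibitem[Krishnamurthy(2018)]{Kri18}
Krishnamurthy V (2018) New sufficient conditions for lower bounding the optimal policy of a POMDP using Lehmann precision. arXiv:1806.08733.

\bibitem[Krishnamurthy et~al.(2018)]{KAB18}
Krishnamurthy V, Aprem A, Bhatt S (2018) Multiple stopping time POMDPs: Structural results and application in interactive advertising on social media. \emph{Automatica} 95:385--398.

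\bibitem[Krishnamurthy and Djonin(2007)]{KD07}
Krishnamurthy V, Djonin D (2007) Structured threshold policies for dynamic sensor scheduling: A partially observed Markov decision process approach. \emph{IEEE Trans. Signal Process.} 55(10):4938--4957.

\bibitem[Krishnamurthy and Pareek(2015)]{KP15}
Krishnamurthy V, Pareek U (2015) Myopic bounds for optimal policy of POMDPs: An extension of Lovejoy's structural results. \emph{Oper. Res.} 63(2):428--434.

\bibitem[Lovejoy(1987)]{Lov87}
Lovejoy WS (1987) Some monotonicity results for partially observed Markov decision processes. \emph{Oper. Res.} 35(5):736--743.

\bibitem[Meshram and Kaza(2021)]{MK21}
Meshram R, Kaza K (2021) Indexability and rollout policy for multi-state partially observable restless bandits. \emph{Proc. 60th IEEE Conf. Decision and Control}, 2342--2347.

\bibitem[Miehling and Teneketzis(2020)]{MT20}
Miehling E, Teneketzis D (2020) Monotonicity properties for two-action partially observable Markov decision processes on partially ordered spaces. \emph{Eur. J. Oper. Res.} 282(3):936--944.

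\bibitem[Papadimitriou and Tsitsiklis(1987)]{PT87}
Papadimitriou CH, Tsitsiklis JN (1987) The complexity of Markov decision processes. \emph{Math. Oper. Res.} 12(3):441--450.

\bibitem[Puterman(1994)]{Put94}
Puterman ML (1994) \emph{Markov Decision Processes}. Wiley.

\bibitem[Rieder(1991)]{Rie91}
Rieder U (1991) Structural results for partially observed control models. \emph{Z. Oper. Res.} 35:473--490.

\bibitem[Shaked and Shanthikumar(1990)]{SS90}
Shaked M, Shanthikumar JG (1990) Parametric stochastic convexity and concavity of stochastic processes. \emph{Ann. Inst. Statist. Math.} 42:509--531.

\bibitem[Shaked and Shanthikumar(2007)]{SS07}
Shaked M, Shanthikumar JG (2007) \emph{Stochastic Orders}. Springer.

\bibitem[Smith and McCardle(2002)]{SM02}
Smith JE, McCardle KF (2002) Structural properties of stochastic dynamic programs. \emph{Oper. Res.} 50(5):796--809.

\bibitem[Topkis(1998)]{Top98}
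Topkis DM (1998) \emph{Supermodularity and Complementarity}. Princeton University Press.

\bibitem[White(1980)]{Whi80}
White CC (1980) Monotone control laws for noisy, countable-state Markov chains. \emph{Eur. J. Oper. Res.} 5(2):124--132.

\bibitem[Whittle(1988)]{Whi88}
Whittle P (1988) Restless bandits: Activity allocation in a changing world. \emph{J. Appl. Probab.} 25A:287--298.

\end{thebibliography}

\end{document}
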